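\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\p{\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\id}{id}

\title[Fillings for perpendicular pairs]{Fillings of large volume\\ for perpendicular pairs of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Guth's perpendicular pair problem in the negative. For $2\le n\le N-2$ there are two $(n-1)$-cycles in the unit grid of $\R^N$ which have no coordinate direction in common and together bound a chain of volume at most $V$, although every filling of the first cycle has volume at least $cV\log V/\log\log V$. This holds with integer coefficients and with coefficients modulo any $\nu\ge2$. The range of dimensions is exact, and the bound is optimal up to the factor $\log\log V$. A linear bound becomes true if the volume of the filling is weighted by a Dini function of the distance to the cycle. Both estimates are obtained by integrating over a family of level sets.
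\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}

Let $G$ be $\Z$ or $\Z/\nu\Z$, where $\nu\ge 2$, and consider Lipschitz chains in $\R^N$ with coefficients in $G$. For a $d$-chain $T$ and a set $J\subseteq\{1,\dots,N\}$ with $d$ elements, the \emph{directed volume} $\Vol_J(T)$ is the volume of the projection of $T$ to the coordinate plane $\R^J$, counted with multiplicity and without cancellation. Two $(n-1)$-cycles $z$ and $w$ form a \emph{perpendicular pair} if
\[
 \Vol_J(z)=0\quad\text{or}\quad \Vol_J(w)=0\qquad\text{for every $J$ with } |J|=n-1.
\]
Suppose that such a pair bounds an $n$-chain $y$, that is,
\begin{equation}\label{eq:pair}
 \p y=z+w.
\end{equation}
Guth's perpendicular pair inequality \cite{Guth} provides a \emph{filling} of $z$, i.e., a chain $y'$ with $\p y'=z$, whose $n$-dimensional Hausdorff content is at most a constant times $\Vol(y)$. Hausdorff content can be much smaller than volume, and the following problem was left open in \cite{Guth}:
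\begin{quote}
\emph{If $(z,w)$ is a perpendicular pair satisfying \eqref{eq:pair}, does $z$ have a filling $y'$ with $\Vol(y')\le C(n,N)\Vol(y)$?}
\end{quote}

The answer is no, already for curves in $\R^4$. We call a chain \emph{cubical of mesh $\delta$} if it is a finite combination of faces of the grid $\delta\Z^N$.

\begin{theorem}\label{thm:main}
Let $2\le n\le N-2$. There are positive constants $c(n)$ and $V_0(n)$ with the following property. For each $V\ge V_0(n)$ there exist a perpendicular pair $(z,w)$ of $(n-1)$-cycles in $\R^N$ and an $n$-chain $y$, all cubical of mesh $1$, such that $\p y=z+w$, $\Vol(y)\le V$, and every Lipschitz filling $y'$ of $z$ satisfies
\begin{equation}\label{eq:main}
 \Vol(y')\ge \cH^n(\spt y')\ge c(n)\,\frac{V\log V}{\log\log V}.
\end{equation}
\end{theorem}

The same integral chains serve for all $G$. For $(n,N)=(2,4)$ the cycle $z$ is a sum of boundaries of rectangles parallel to the $x_1x_2$-plane, and $w$ is a sum of boundaries of rectangles parallel to the $x_3x_4$-plane.

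\begin{remark}
The restriction on the dimensions is necessary. If $n\in\{1,N-1,N\}$, then one member of every cubical perpendicular pair is zero; see Proposition \ref{prop:trivial}.
\end{remark}

The excess volume can be confined to the vicinity of $z$. Put $d_z(x):=\dist(x,\spt z)$.

\begin{theorem}\label{thm:weight}
Let $1\le n\le N$. Let $(z,w)$ be a perpendicular pair satisfying \eqref{eq:pair}, where $y$, $z$, $w$ are cubical of the same arbitrary mesh and $z\ne0$. Set $V=\Vol(y)$ and $L=\Vol(z)$. For every nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ there is a cubical filling $y'$ of $z$ such that
\begin{equation}\label{eq:weight}
 \int_{y'}\omega(d_z)\le C\int_0^{CV^{1/n}}\omega(t)\min\{V,tL\}\,\frac{dt}{t},
\end{equation}
where $C$ depends only on $N$.
\end{theorem}

For instance, the weight $(d_z/V^{1/n})^s$ admits the bound $C(N,s)V$ for each $s>0$. The two theorems nearly match. For $\beta>0$ let $\omega_\beta(t):=\log(e+1/t)^{-\beta}$ and $\omega_\beta(0):=0$.

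\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:weight} the following holds.
\begin{enumerate}
\item If the mesh is $1$, then $z$ has a filling of volume at most $C(N)V\log(2+V)$.
\item If $\beta>1$, then $z$ has a cubical filling $y'$ with
\[
 \int_{y'}\omega_\beta\big(d_z/V^{1/n}\big)\le C(N,\beta)\,V.
\]
If $0<\beta<1$ and $2\le n\le N-2$, then no such constant exists.
\end{enumerate}
\end{corollary}

\subsection{Background}

The perpendicular pair inequality is the isoperimetric ingredient in Guth's proof that maps between spheres which are detected by Steenrod squares cannot have arbitrarily small $k$-dilation for $k$ in a certain range \cite{Guth}. Isoperimetric inequalities for directed volumes appear in his earlier work \cite{GuthDir}. Some hypothesis on the pair is indispensable, as the two boundary circles of a thin annulus show.

Guth presented his question as a companion of a problem of L.~C.~Young. Twice an integral cycle may bound less than twice the volume that the cycle itself needs \cite{LCYoung}; see also \cite{Morgan,White84}. The problem was whether $\p y=2z$ nevertheless implies that $z$ has a filling of volume at most $C\Vol(y)$. In both problems one can approximate the chains on dyadic grids and pay $C\Vol(y)$ for each scale, which loses a logarithm. For multiples of a cycle the logarithm was removed by R.~Young \cite{RYoung}, by means of uniform rectifiability. Theorem \ref{thm:main} shows that for perpendicular pairs almost all of it has to stay. We are not aware of an earlier superlinear lower bound, for any coefficient group.

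\subsection{Idea of the proof}

The approach resembles the treatment of branch cuts by Parusi\'nski and Rainer \cite{PR}. A root of a smooth complex-valued function $f$ has to jump across a cut, because of monodromy. They estimate this cut from both sides by integrating over level sets. Every small circle around a simple zero meets the cut, and integration over the radii shows that its measure may be infinite \cite[Example 2.4]{PR}. On the other hand, by the coarea formula, a generic level set of $f/|f|$ is a cut on which a positive power of $|f|$ is integrable \cite[Theorem 3.3]{PR}. We regard a filling of $z$ as a cut, with the linking number in the role of the monodromy, and find the same dichotomy; the weighted form of Theorem \ref{thm:weight} is modelled on their estimate.

\subsubsection{The lower bound}
In \cite{PR} the contributions to the cut come from disjoint disks. Here all scales must share the same piece of surface, since the area of $y$ has to stay bounded. We slit a square into narrow strips and lift every other strip in the direction $x_2$. This adds little area, and the new boundary belongs to $z$. We then slit the strips crosswise, much more finely, and lift in the direction $x_4$. This time the new boundary belongs to $w$. The two steps are repeated.

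After the second step a fixed proportion of the level sets of $x_1-x_4$ slip between the strips, and so they miss all later parts of $z$. In these level sets the points of $z$ are isolated, and every small sphere around them meets the filling. The coarea inequality then collects a fixed amount of area from each repetition.

The lifted strips are of the kind used to produce sets of positive length with small projections, which goes back to Besicovitch \cite{Bes}. The alternation of two laminations was suggested by Ornstein's non-inequality \cite{Ornstein} and by the counterexample to Korn's inequality in $L^1$ of Conti, Faraco, and Maggi \cite{CFM}.

\subsubsection{The upper bound}
We construct a family of fillings, indexed by the position of a dyadic grid, and choose a generic member by averaging the weighted volume. Deformation to a randomly translated grid is due to Federer and Fleming \cite{FF}; see also \cite{White99}. That it preserves perpendicularity, and hence controls $z$ at every scale, is Guth's observation \cite{Guth}. In particular, Corollary \ref{cor}(1) should be regarded as a consequence of his method. We give a self-contained proof.

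\subsection{Open problems}

We do not determine the exact order of the loss. \emph{Is it $\log V$, or $\log V/\log\log V$, or does it depend on $G$?}

In the examples, the tangent planes of $z$ and $w$ are completely orthogonal only if $n=2$. \emph{For $n\ge3$, is there a linear bound if $z$ and $w$ involve disjoint sets of coordinates?}

\subsection{Structure of the paper}

Section \ref{sec:link} explains how level sets bound a filling from below. The example in $\R^4$ is built in Section \ref{sec:example}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:grid} treats translated grids. They are used in Section \ref{sec:weight} to prove Theorem \ref{thm:weight} and Corollary \ref{cor}. Appendix \ref{app} covers the remaining dimensions.

\subsection*{Notation}

For $g\in G$ let $|g|$ be the least absolute value of an integer representing $g$. A Lipschitz $d$-chain $T=\sum g_i\sigma_i$ has volume $\Vol(T)=\sum|g_i|\Vol(\sigma_i)$. Its support $\spt T$ is the union of the images of the simplices $\sigma_i$ with $g_i\neq0$. Thus $\cH^d(\spt T)\le\Vol(T)$, where $\cH^d$ is Hausdorff measure. For cubical chains we use the same notation with distinct faces $\sigma_i$ of the grid, and we put
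\[
 \int_T\varphi:=\sum_i|g_i|\int_{\sigma_i}\varphi\,d\cH^d .
\]
Cubical chains are identified with their subdivisions, and they become Lipschitz chains after triangulation.

A face has \emph{direction} $J$ if it is a translate of a full-dimensional cube in $\R^J$. Two cubical cycles are perpendicular exactly if no direction occurs in both. A cubical $d$-chain $T$ of mesh $\delta$ satisfies
\begin{equation}\label{eq:bdry}
 \Vol(\p T)\le 2d\,\delta^{-1}\Vol(T).
\end{equation}
We write $B(q,\rho)$ for the open Euclidean ball and $|A|$ for the Lebesgue measure of $A\subseteq\R$.

\section{Volume due to linking}\label{sec:link}

This section provides the two tools for the lower bound. One produces length inside a level set, and the other integrates over the levels.

\subsection{Spheres around an isolated point}

\begin{definition}
Let $n\ge2$ and let $z$ be a cubical $(n-1)$-cycle in $\R^{n+2}$. Let $\Pi$ be an affine $3$-plane, $q\in\Pi$, and $B=B(q,\rho)\cap\Pi$. We say that $B$ is an \emph{isolating ball} for $z$ if $B\cap\spt z=\{q\}$ and if, near $q$, the cycle $z$ is an affine $(n-1)$-plane transversal to $\Pi$ with coefficient $\pm1$. Its \emph{shell} is $B^*:=\{x\in B:|x-q|\ge\rho/2\}$.
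\end{definition}

\begin{lemma}\label{lem:link}
If $B$ is an isolating ball of radius $\rho$ for $z$, then every Lipschitz filling $y'$ of $z$ satisfies $\cH^1(B^*\cap\spt y')\ge\rho/2$.
\end{lemma}

\begin{proof}
Let $0<t<\rho$ and $\Sigma=\{x\in\Pi:|x-q|=t\}$. The linking number with the $2$-sphere $\Sigma$ is a homomorphism $H_{n-1}(\R^{n+2}\setminus\Sigma;G)\to G$. Its value on $z$ is the intersection number of $z$ with the $3$-ball in $\Pi$ bounded by $\Sigma$, which is $\pm1\ne0$. So $z$ does not bound in the complement of $\Sigma$, and $\spt y'$ meets $\Sigma$. Consequently, the $1$-Lipschitz function $x\mapsto|x-q|$ maps $B^*\cap\spt y'$ onto $[\rho/2,\rho)$.
\end{proof}

\subsection{The coarea inequality}

\begin{theorem}[{\cite[2.10.25]{Federer}}]\label{thm:coarea}
Let $n\ge2$, let $\Lambda:\R^N\to\R^{n-1}$ be Lipschitz, and let $K\subseteq\R^N$. Then
\[
 \int^*_{\R^{n-1}}\cH^1\big(K\cap\Lambda^{-1}(v)\big)\,dv\le C(n)\Lip(\Lambda)^{n-1}\,\cH^n(K),
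\]
where $\int^*$ is the upper integral.
\end{theorem}

\section{A surface with two families of slits}\label{sec:example}

Throughout this section we work in $\R^4$. We fix an even integer $M\ge4$ and set $r_k:=M^{-k}$. For $i\in\Z$ let $\epsilon(i)\in\{0,1\}$ be its residue modulo $2$.

All chains are cubical of mesh $r_{2M}$. They are defined over $\Z$ and then reduced to $G$. Reduction enlarges neither volumes nor supports, and it preserves the coefficients $\pm1$.

\subsection{Plates}

A \emph{plate} of generation $k$ with corner $p\in\R^4$ is the square
\[
 P=p+[0,r_k]\times\{0\}\times[0,r_k]\times\{0\},
\]
oriented by $e_1\wedge e_3$. Put $h=r_{k+1}$. The $M^2$ \emph{children} of $P$ are the plates of generation $k+1$ with the corners
\begin{equation}\label{eq:children}
\begin{aligned}
 &p+(ih,\ \epsilon(j)h,\ jh,\ 0)&&\text{if $k$ is even},\\
 &p+(ih,\ 0,\ jh,\ \epsilon(i)h)&&\text{if $k$ is odd},
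\end{aligned}
\qquad 0\le i,j<M .
\end{equation}
Let $\cP_0$ consist of the plate $P_0$ of generation $0$ with corner $0$. For $0\le k<2M$ let $\cP_{k+1}$ be the set of all children of the plates in $\cP_k$.

The \emph{shadow} of a set is its projection to the $x_1x_3$-plane. The shadows of the plates in $\cP_k$ are the $M^{2k}$ squares of the grid of mesh $r_k$ in $[0,1]^2$, each taken once. So every generation has total area $1$.

To a plate $P\in\cP_k$ with corner $p$ we attach the box
\[
 U(P):=p+[0,r_k]\times[0,2r_{k+1}]\times[0,r_k]\times[0,2r_{k+1}].
\]
Since $r_{k+1}+2r_{k+2}\le2r_{k+1}$, we have
\begin{equation}\label{eq:nested}
 U(P')\subseteq U(P)\quad\text{for every descendant $P'$ of $P$}.
\end{equation}

\subsection{The perpendicular pair}

Let $P\in\cP_k$, $k<2M$, have corner $p$, and write $r=r_k$, $h=r_{k+1}$. The lifted children of $P$ are joined to $P$ by the $M/2$ three-dimensional slabs
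\begin{align*}
 &p+[0,r]\times[0,h]\times[jh,(j+1)h]\times\{0\}&&\text{if $k$ is even},\\
 &p+[jh,(j+1)h]\times\{0\}\times[0,r]\times[0,h]&&\text{if $k$ is odd},
\end{align*}
where $j=1,3,\dots,M-1$. Orient each slab so that its face in $P$ has coefficient $-1$ in its boundary. The opposite face is a union of children and has coefficient $+1$. The sum $X(P)$ of the slabs therefore satisfies
\begin{equation}\label{eq:step}
 \p X(P)=\sum_{P'\text{ child of }P}P'-P+R(P)-S(P).
\end{equation}
Here $R(P)$ consists of the $M$ square ends of the slabs, so that
\begin{equation}\label{eq:ends}
 \Vol(R(P))=Mh^2=r^2/M,
\end{equation}
and $S(P)$ consists of their long sides. These are the rectangles
\begin{equation}\label{eq:sides}
\begin{aligned}
 &p+[0,r]\times[0,h]\times\{jh\}\times\{0\}&&\text{if $k$ is even},\\
 &p+\{jh\}\times\{0\}\times[0,r]\times[0,h]&&\text{if $k$ is odd},
\end{aligned}
\qquad 1\le j\le M,
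\end{equation}
each with coefficient $\pm1$. In particular, $\spt S(P)\subseteq U(P)$.

Orient the cube $X_0=[0,1]\times\{0\}\times[0,1]\times[-1,0]$ so that $\p X_0=P_0+R_0$, where $R_0$ consists of the other five faces. Let $\cP_{\rm ev}$ and $\cP_{\rm odd}$ be the unions of the $\cP_k$ over the even and the odd $k<2M$, respectively. Define
\[
 X:=X_0+\sum_{P\in\cP_{\rm ev}\cup\cP_{\rm odd}}X(P),\qquad
 E:=\sum_{P\in\cP_{\rm ev}}S(P),\qquad
 F:=\sum_{P\in\cP_{\rm odd}}S(P),
\]
and
\begin{equation}\label{eq:def}
 y_M:=\p X+E+F,\qquad z_M:=\p E,\qquad w_M:=\p F.
\end{equation}

\begin{lemma}\label{lem:pair}
The pair $(z_M,w_M)$ is perpendicular and $\p y_M=z_M+w_M$. Moreover, $\Vol(y_M)\le8$ and $\Vol(X)\le2$.
\end{lemma}

\begin{proof}
The faces of $E$ have direction $\{1,2\}$, and those of $F$ have direction $\{3,4\}$. Together with \eqref{eq:def} this gives the first assertion. The sum of the identities \eqref{eq:step} telescopes, whence
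\[
 y_M=R_0+\sum_{P\in\cP_{2M}}P+\sum_{k=0}^{2M-1}\sum_{P\in\cP_k}R(P).
\]
By \eqref{eq:ends}, $\Vol(y_M)\le5+1+2M\cdot M^{-1}=8$. The slabs of generation $k$ have total volume $r_{k+1}/2$, so $\Vol(X)\le1+\frac12\sum_{k\ge1}r_k\le2$.
\end{proof}

\subsection{Level sets which miss the later generations}

Consider the linear function $\ell(x):=x_1-x_4$. Let $P\in\cP_{\rm ev}$ have generation $k$ and corner $p$, and write
\[
 r=r_k,\qquad h=r_{k+1},\qquad \eta=r_{k+2}.
\]
The set of \emph{good levels} for $P$ is
\[
 A(P):=\ell(p)+\big\{t\in[h,r-h]: t/\eta\in[\tfrac98,\tfrac{11}8]+2\Z\big\}.
\]
Both $h$ and $r$ are multiples of $2\eta$, so
\begin{equation}\label{eq:levels}
 |A(P)|=\frac{r-2h}8\ge\frac r{16}.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $s\in A(P)$ and let $P'$ be a descendant of $P$ of generation at least $k+2$. Then the distance between $\ell^{-1}(s)$ and $U(P')$ is at least $\eta/12$.
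\end{lemma}

\begin{proof}
By \eqref{eq:nested}, we may assume that $P'$ has generation $k+2$. By \eqref{eq:children}, its corner $p'$ satisfies
\[
 \ell(p')-\ell(p)=ih+(i'-\epsilon(i'))\eta
\]
for some integers $i,i'$. This number belongs to $2\eta\Z$. Since $2r_{k+3}\le\eta/2$, it follows that
\[
 \ell(U(P'))\subseteq\ell(p)+[-\eta/2,\eta]+2\eta\Z .
\]
The right-hand side has distance at least $\eta/8$ from $s$. Finally, $\Lip(\ell)=\sqrt2$ and $8\sqrt2<12$.
\end{proof}

For $s\in A(P)$ and $1\le j\le M-1$ we set
\[
 q(P,j,s):=p+(s-\ell(p),\,0,\,jh,\,0),\qquad
 B(P,j,s):=B\big(q(P,j,s),h/2\big)\cap\ell^{-1}(s).
\]
The center $q(P,j,s)$ lies in $\ell^{-1}(s)\cap U(P)$.

\begin{lemma}\label{lem:balls}
These balls have the following properties.
\begin{enumerate}
\item $B(P,j,s)$ is an isolating ball for $z_M$, and $d_{z_M}\ge r_{2M}/12$ on its shell.
\item For fixed $s$, the balls $B(P,j,s)$ with $P\in\cP_{\rm ev}$, $s\in A(P)$, and $1\le j\le M-1$ are pairwise disjoint.
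\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=q(P,j,s)$. Both $s-\ell(p)$ and $jh$ lie in $[h,r-h]$. Hence the shadow of the $4$-ball $B(q,h)$ is contained in the interior $O$ of the shadow of $P$. We go through the summands $\p S(P')$ of $z_M$, where $P'\in\cP_{\rm ev}$ has generation $k'$.
\begin{itemize}
\item If $k'<k$, then $x_3\in r_{k'+1}\Z\subseteq r_k\Z$ on $\spt S(P')$, by \eqref{eq:sides}. So the shadow of $S(P')$ misses $O$.
\item If $k'\ge k$ and $P'$ is neither $P$ nor a descendant of $P$, then the shadow of $P'$ misses $O$, and it contains the shadow of $S(P')$.
\item If $P'\ne P$ is a descendant of $P$, then $k'\ge k+2$. By Lemma \ref{lem:gap}, $\spt S(P')$ has distance at least $\eta/12$ from $\ell^{-1}(s)$.
\item If $P'=P$, then \eqref{eq:sides} shows that, inside $B(q,h)$, the cycle $\p S(P)$ is the line $q+\R e_1$ with coefficient $\pm1$.
\end{itemize}
The line $q+\R e_1$ meets $\ell^{-1}(s)$ only in $q$, at the angle $\pi/4$. Thus $B(P,j,s)$ is an isolating ball. A point of its shell has distance at least $h/(4\sqrt2)$ from this line, and at least $h/2$ from the complement of $B(q,h)$. So its distance from $\spt z_M$ is at least $\eta/12\ge r_{2M}/12$.

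(2) For the same plate the centers are at least $h$ apart. Let $P\ne P'$ be plates in $\cP_{\rm ev}$ with $s\in A(P)\cap A(P')$. Then $\ell^{-1}(s)$ meets both $U(P)$ and $U(P')$. By Lemma \ref{lem:gap}, neither plate is a descendant of the other. Hence their shadows have disjoint interiors, and these interiors contain the shadows of the respective balls.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove a version at unit size, which also tells where the volume of the filling is located.

\begin{proposition}\label{prop:unit}
Let $2\le n\le N-2$ and let $M\ge4$ be even. There exist a perpendicular pair $(z,w)$ of $(n-1)$-cycles in $\R^N$ and a chain $y$, all cubical of mesh $M^{-2M}$, such that $\p y=z+w$, $\Vol(y)\le4n$, and every Lipschitz filling $y'$ of $z$ satisfies
\begin{equation}\label{eq:unit}
 \cH^n\big(\{x\in\spt y': d_z(x)\ge M^{-2M}/12\}\big)\ge c(n)M.
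\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $N=n+2$. Indeed, for larger $N$ we use the same chains in $\R^{n+2}\times\{0\}$. The orthogonal projection to this subspace maps fillings of $z$ to fillings of $z$, and it increases neither $\cH^n$ nor $d_z$.

Let $Q=[0,1]^{n-2}$; for $n=2$ this is a point and $\p Q=0$. With the chains of Section \ref{sec:example} we define
\[
 z:=\p(E\times Q),\qquad w:=\p(F\times Q),\qquad y:=\p(X\times Q)+E\times Q+F\times Q.
\]
Clearly $\p y=z+w$. Each direction in $z$ contains $1$ or $2$, while no direction in $w$ does. So the pair is perpendicular. By \eqref{eq:def}, $y=y_M\times Q-X\times\p Q$, and Lemma \ref{lem:pair} yields
\[
 \Vol(y)\le8+2\cdot2(n-2)=4n .
\]

Let $y'$ be a filling of $z$ and let $K$ be the set in \eqref{eq:unit}. Define
\[
 \Lambda:\R^4\times\R^{n-2}\to\R^{n-1},\qquad\Lambda(x,\xi):=(\ell(x),\xi).
\]
Fix $s\in\R$ and $\xi\in[\frac14,\frac34]^{n-2}$. We have $z=z_M\times Q+E\times\p Q$, and the second summand has distance at least $1/4$ from the $3$-plane $\Lambda^{-1}(s,\xi)$. By Lemma \ref{lem:balls}, the sets $B(P,j,s)\times\{\xi\}$ are disjoint isolating balls for $z$ in this plane, and $d_z\ge M^{-2M}/12$ on their shells. If $r(P)$ denotes the side length of $P$, their radii are $r(P)/(2M)$. Lemma \ref{lem:link} gives
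\[
 \cH^1\big(K\cap\Lambda^{-1}(s,\xi)\big)
 \ge\sum_{P\in\cP_{\rm ev}}(M-1)\frac{r(P)}{4M}\,\mathbf 1_{A(P)}(s)
 \ge\frac18\sum_{P\in\cP_{\rm ev}}r(P)\,\mathbf 1_{A(P)}(s).
\]
We integrate over $s$ and $\xi$. By Theorem \ref{thm:coarea} and \eqref{eq:levels},
\[
 C(n)\,\cH^n(K)\ge\frac{2^{2-n}}{128}\sum_{P\in\cP_{\rm ev}}r(P)^2=\frac{2^{2-n}}{128}\,M,
\]
because $\cP_{\rm ev}$ consists of $M$ generations, each of area $1$.
\end{proof}

Now let $V$ be large, and let $M\ge4$ be the largest even integer with $4nM^{2Mn}\le V$. Then $M\le\log V$, and the maximality of $M$ implies $\log V\le C(n)M\log M$. Hence
\[
 M\ge\frac{\log V}{C(n)\log\log V}.
\]
Let $\lambda$ be the largest integer multiple of $M^{2M}$ with $4n\lambda^n\le V$, so that $4n(2\lambda)^n>V$. We dilate the chains of Proposition \ref{prop:unit} by the factor $\lambda$. They become cubical of mesh $1$, the volume of $y$ is at most $V$, and the support of each filling of $z$ has measure at least $c(n)M\lambda^n$. This implies \eqref{eq:main}. \qed

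\begin{remark}
Real multiplicities do not help. Let $z$ be the integral cycle of Proposition \ref{prop:unit}, with $N=n+2$, and let $T$ be a normal current with $\p T=z$. For almost every $v$, the slice $\langle T,\Lambda,v\rangle$ is a normal $1$-current in $\Lambda^{-1}(v)$ with boundary $\pm\langle z,\Lambda,v\rangle$, and the integral of the masses of the slices is at most $\Lip(\Lambda)^{n-1}$ times the mass of $T$ \cite[4.3.1, 4.3.2]{Federer}. Testing the boundary with $(\rho-|x-q|)_+$ shows that the slice has mass at least $\rho$ in each isolating ball with center $q$ and radius $\rho$. The summation above then shows that $T$ has mass at least $c(n)M$.
\end{remark}

\section{Generic grids}\label{sec:grid}

We now prepare the upper bound. In this section all chains are cubical of mesh $1$. Their complex is the tensor product of $N$ copies of the cellular chain complex of the line. For integers $i\le i'$, the interval $[i,i']$ stands for the sum of its unit edges, which is $0$ if $i=i'$.

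\subsection{Passing to a coarser grid}

Fix an integer $m\ge1$ and a shift $a\in\{0,\dots,2^m-1\}^N$. For $0\le k\le m$ and $1\le j\le N$ let
\[
 g_{k,j}(i):=a_j+2^k\big\lfloor 2^{-k}(i-a_j)\big\rfloor,\qquad i\in\Z.
\]
Sending the vertex $i$ to $g_{k,j}(i)$ and the edge $[i,i+1]$ to $[g_{k,j}(i),g_{k,j}(i+1)]$ defines a chain map of the line. Let $D_k$ be the tensor product of these $N$ maps. Its values are chains in the grid $a+2^k\Z^N$. We have $D_0=\id$ and $D_{k+1}D_k=D_{k+1}$. The mean over all shifts $a$ is denoted by $\Av$.

\begin{lemma}\label{lem:D}
Let $T$ be a $d$-chain. Every direction in $D_kT$ occurs in $T$, the support of $D_kT$ lies within distance $2^k\sqrt N$ of $\spt T$, and
\begin{equation}\label{eq:av}
 \Av\Vol(D_kT)\le\Vol(T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be a unit face with direction $J$ and lowest vertex $x$. Then $D_k\sigma=0$, unless $x_j+1\equiv a_j\pmod{2^k}$ for all $j\in J$. This happens for a proportion $2^{-kd}$ of the shifts. In that case $D_k\sigma$ is a face with direction $J$ and side $2^k$, and each of its points differs from $x$ by at most $2^k$ in every coordinate. So $\Av\Vol(D_k\sigma)=1$. It remains to sum over the faces of $T$.
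\end{proof}

The faces of direction $J$ which survive are those that meet the level set $\{x_j\equiv a_j-\frac12,\ j\in J\}$ of the projection $\R^N\to(\R/2^k\Z)^J$. Thus \eqref{eq:av} is a discrete form of the coarea formula for these projections, and choosing $a$ amounts to choosing their levels.

\subsection{Connecting consecutive grids}

\begin{lemma}\label{lem:H}
Let $k<m$ and let $T$ be a $d$-cycle in the grid $a+2^k\Z^N$. There is a chain $H_kT$, supported within distance $2^k\sqrt N$ of $\spt T$, such that
\[
 \p H_kT=T-D_{k+1}T\qquad\text{and}\qquad\Vol(H_kT)\le N2^{d+k}\Vol(T).
\]
\end{lemma}

\begin{proof}
Let $\gamma_j$ be the chain map induced by $g_{k+1,j}$ on the line with the vertices $a_j+2^k\Z$. Let $\theta_j$ send a vertex $i$ of this line to $[g_{k+1,j}(i),i]$, and every edge to $0$. Then $\p\theta_j+\theta_j\p=\id-\gamma_j$. With the usual signs for tensor products, the map
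\[
 H_k:=\sum_{j=1}^N\gamma_1\otimes\dots\otimes\gamma_{j-1}\otimes\theta_j\otimes\id\otimes\dots\otimes\id
\]
satisfies $\p H_k+H_k\p=\id-D_{k+1}$. Each summand sends a $d$-face of side $2^k$ to $0$ or to a box with one side of length $2^k$ and $d$ sides of length at most $2^{k+1}$. In every coordinate this box lies within $2^k$ of the face.
\end{proof}

\section{Proof of Theorem \ref{thm:weight}}\label{sec:weight}

\subsection{Choice of the filling}

The statement is invariant under dilation, if $\omega$ is rescaled accordingly. So we may assume that the mesh is $1$. Since $z\ne0$ and the pair is perpendicular, $y\ne0$ and hence $V\ge1$. Let $m\ge1$ be the least integer with $2^{mn}\ge4V$. Then $2^m\le8V^{1/n}$.

For a shift $a$ put $z_k:=D_kz$. We have $\p D_ky=z_k+D_kw$. By Lemma \ref{lem:D}, the two cycles on the right have no direction in common, so they cannot cancel. With \eqref{eq:bdry} we get
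\begin{equation}\label{eq:zk}
 \Vol(z_k)\le\Vol(\p D_ky)\le2n\,2^{-k}\Vol(D_ky).
\end{equation}
Applying \eqref{eq:av} to $y$ and to $z$, and then Lemma \ref{lem:H}, we find
\[
 \Av\Vol(H_kz_k)\le C(N)\min\{V,2^kL\},\qquad 0\le k<m.
\]
On the support of $H_kz_k$ we have $d_z\le t_k:=2^{k+1}\sqrt N$. Therefore the chain $y'_a:=\sum_{k<m}H_kz_k$ satisfies $\p y'_a=z-z_m$ and
\begin{align*}
 \Av\int_{y'_a}\omega(d_z)
 &\le C(N)\sum_{k<m}\omega(t_k)\min\{V,2^kL\}\\
 &\le\frac{C(N)}{\log2}\int_{t_0}^{t_m}\omega(t)\min\{V,tL\}\,\frac{dt}t ,
\end{align*}
where $t_m\le16\sqrt N\,V^{1/n}$.

For at least half of the shifts, $\int_{y'_a}\omega(d_z)$ is at most twice its mean. If $D_my\ne0$, then $\Vol(D_my)\ge2^{mn}\ge4V$. By \eqref{eq:av}, this happens for at most a quarter of the shifts. So there is a shift for which the weighted volume is at most twice its mean and $D_my=0$. For this shift $z_m=0$, by \eqref{eq:zk}, and $y'_a$ is a filling of $z$ satisfying \eqref{eq:weight}. \qed

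\subsection{Proof of Corollary \ref{cor}}

(1) If the mesh is $1$, then $V\ge1$ and $L\le2nV$, by \eqref{eq:zk} with $k=0$. Take $\omega=1$ and split the integral in \eqref{eq:weight} at $t=1$. It is at most $2nV+V\log(CV^{1/n})$.

(2) Apply Theorem \ref{thm:weight} to $\omega(t)=\omega_\beta(t/V^{1/n})$. The right-hand side of \eqref{eq:weight} is at most $CV\int_0^C\omega_\beta(t)\,dt/t$, and this integral is finite if $\beta>1$.

For the pairs of Proposition \ref{prop:unit} we have $V\le4n$. By \eqref{eq:unit}, every cubical filling of $z$ satisfies
\[
 \int_{y'}\omega_\beta\big(d_z/V^{1/n}\big)
 \ge c(n)M\,\omega_\beta\Big(\frac{M^{-2M}}{12(4n)^{1/n}}\Big)
 \ge c(n,\beta)\frac{M}{(M\log M)^\beta}.
\]
If $\beta<1$, this tends to infinity with $M$. \qed

\appendix

\section{The remaining dimensions}\label{app}

\begin{proposition}\label{prop:trivial}
Let $(z,w)$ be a perpendicular pair of cubical $(n-1)$-cycles in $\R^N$, where $n\in\{1,N-1,N\}$. Then $z=0$ or $w=0$. In particular, if \eqref{eq:pair} holds, then $0$ or $y$ is a filling of $z$.
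\end{proposition}

\begin{proof}
For $n=1$ there is only the empty direction. Let $n\ge2$.

Suppose that the direction $J$ occurs in a cubical cycle $T$, and let $j\in J$. Among the faces of $T$ with direction $J$ take one that reaches the largest value of $x_j$. Its upper facet with respect to $x_j$ lies in no other face of $T$ with direction $J$. Since $\p T=0$, some direction $(J\setminus\{j\})\cup\{i\}$ with $i\notin J$ occurs in $T$.

If $n=N$, it follows that a nonzero cycle contains all $N$ directions, and we are done.

If $n=N-1$, the complements of the directions in $T$ are the edges of a graph $\Gamma(T)$ on $\{1,\dots,N\}$. We have shown that, for each edge $ab$ and each vertex $j\notin\{a,b\}$, one of $aj$ and $bj$ is an edge. In particular, if $T\ne0$, then every vertex lies on an edge. Suppose that $z$ and $w$ are both nonzero. Choose an edge $ab$ of $\Gamma(w)$ and then an edge $aj$ of $\Gamma(z)$. The two graphs have no common edge, so $j\ne b$, $ab\notin\Gamma(z)$, and $aj\notin\Gamma(w)$. But then $bj$ is an edge of both graphs, a contradiction.
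\end{proof}

\end{document}
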